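\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Semi-direct products of contraction groups with $\mathbb{Z}$]{On the unitary dual of the semi-direct product of a contraction group with $\mathbb{Z}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D10, 22D25, 22D30.}
\keywords{Unitary representation, type I group, CCR group, contraction group, averaging operator}

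\begin{document}

\begin{abstract}
A short proof is given of a theorem of Carter: the semi-direct product of a non-trivial locally compact contraction group $N$ with $\ZZ$ is never CCR, and when $N$ is CCR, it is type I and each of its irreducible unitary representations is a character of $\ZZ$ or is induced from $N$. All three assertions are derived from two elementary properties of the norm of one averaging operator. The proof does without the classification of contraction groups, the Fell topology and the Mackey little group method.
\end{abstract}

\maketitle

\section{Introduction}

Two conditions govern how well the unitary dual of a locally compact group can be understood. The group is \textit{type I} if the von Neumann algebras generated by its unitary representations are all of type I. It is \textit{CCR} if integrable functions act by compact operators in each of its irreducible unitary representations. The second condition implies the first, and the real $ax+b$ group shows that the converse fails.

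Contraction groups supply many relatives of this example. A \textit{locally compact contraction group} $(N,\alpha)$ consists of a locally compact group $N$ and a bicontinuous automorphism $\alpha$ with $\alpha^n(x)\to e$ as $n\to+\infty$ for each $x\in N$. For totally disconnected $N$, the groups $N\rtimes_\alpha\ZZ$ act on regular trees \cite{BW04}. Their representation theory was taken up by Carter \cite{Car24}, who observed that $N$ is CCR whenever it is torsion-free. Torsion examples, both CCR and non-type-I, can be found there and in the work of Caprace and Carter \cite{CC25}.

The purpose of this article is to give a simpler proof of the main theorem of \cite{Car24}. In its statement, $\ZZ$ acts on $\widehat N$ by $n\cdot\pi=\pi\circ\alpha^n$, and an orbit is \textit{non-trivial} if it is not that of the trivial representation. We make explicit the tacit assumption $N\ne\{e\}$, which is needed because $\ZZ$ is CCR.

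\begin{thm}[{\cite[Theorem 1.2]{Car24}}]\label{thm:main}
Let $(N,\alpha)$ be a locally compact contraction group with $N\neq\{e\}$. Then $G:=N\rtimes_\alpha\ZZ$ is not CCR. If $N$ is CCR, then in addition:
\begin{enumerate}[(i)]
\item $G$ is type I;
\item for any cross-section $X$ of the non-trivial orbits of $\ZZ\acts\widehat N$,
\[ \widehat G=\{\ind_N^G\pi:\pi\in X\}\cup\widehat{\ZZ}, \]
and the representations listed are pairwise inequivalent.
\end{enumerate}
\end{thm}

The only earlier proof known to us is the one in \cite{Car24}, and it has two separate parts. The failure of CCR is reduced to a simple quotient of $N$. It is then checked case by case, using the Gl\"ockner--Willis classifications of simple and of abelian contraction groups \cite{GW10,GW21}, a computation of the dual actions, a CCR criterion for crossed products and Thoma's theorem. For (i) and (ii), orbit closures in $\widehat N$ are studied so that Glimm's theorem on locally closed orbits \cite{Gli61} and the Mackey little group method \cite{Mac58} can be applied. These closures are delicate; see Remark \ref{rem:closure}.

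We replace both parts by one observation. Fix a strictly positive probability density $f$ on $N$ and put $r(\pi):=\norm{\pi(f)}$. Then $r(\pi\circ\alpha^n)\to1$ by dominated convergence, whereas $r(\pi)<1$ if $\pi(f)$ is compact and $\pi$ fixes no non-zero vector. Such a $\pi$ therefore cannot be equivalent to $\pi\circ\alpha^k$ for any $k\neq0$. This shows at once that $G$ is not CCR and that, for CCR $N$, the non-trivial orbits in $\widehat N$ are free. Finally, given a factor representation of $G$, we sort the components $\pi$ of its restriction to $N$ by the last $n$ for which $r(\pi\circ\alpha^n)$ is at most a fixed $c<1$. This exhibits the representation as an induced one.

The individual devices have classical sources. Testing a representation by the norm of an averaging operator goes back to Kesten \cite{Kes59}; see also \cite[Appendix G]{BHV08}. Forming a wandering set from last visits is the usual proof of Poincar\'e's recurrence theorem. Lemma \ref{lem:ind} and the last step of Lemma \ref{lem:factor} are elementary cases of Mackey's irreducibility criterion and imprimitivity theorem \cite{Mac58}, which we verify directly. The closest precedent we know for our use of $r$ concerns graded Lie groups: Fermanian-Kammerer and Fischer \cite[\S2]{FF20} obtain a cross-section for the dilations of the dual from a quasi-norm defined through coadjoint orbits.

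\section{Preliminaries}

This section fixes notation and states the background results that we quote. Representations are unitary, strongly continuous and act on non-zero Hilbert spaces. A representation is \textit{trivial} if every group element acts as the identity.

\subsection{Contraction groups}

Throughout, $(N,\alpha)$ is a locally compact contraction group and $G=N\rtimes\langle t\rangle$, where $\langle t\rangle\cong\ZZ$ and $txt^{-1}=\alpha(x)$ for $x\in N$. Since $N$ is open in $G$, a Haar measure of $G$ restricts to a Haar measure $dx$ of $N$, and $L^1(N)\subseteq L^1(G)$.

Let $V$ be a compact identity neighbourhood in $N$. The sets $\alpha^{-n}(V)$, $n\ge0$, cover $N$, so $N$ is $\sigma$-compact. By \cite[Lemma 1.4(iv)]{Sie86}, the convergence $\alpha^n(x)\to e$ is uniform on compact sets, so the sets $\alpha^n(V)$ form a basis of identity neighbourhoods. Hence $N$ and $G$ are second countable.

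\subsection{Factor representations}

We use the following textbook facts about a second countable locally compact group $L$.

\begin{enumerate}
\item[(F1)] The irreducible representations of $L$ separate its points \cite[\S13.6]{Dix77}. They act on separable spaces, being cyclic.

\item[(F2)] If $L$ is CCR, each factor representation of $L$ is a multiple of an irreducible one \cite[\S\S5.4, 5.5]{Dix77}.

\item[(F3)] If each factor representation of $L$ on a separable space is a multiple of an irreducible one, then $L$ is type I \cite[Theorem 9.1]{Dix77}. (Separable spaces suffice because a factor representation is quasi-equivalent to each of its cyclic subrepresentations.)

\item[(F4)] A representation $\sigma$ of $L$ on a separable space has a \textit{central decomposition} $\sigma\simeq\int_Y^\oplus\pi_y\,d\mu(y)$: the $\pi_y$ are factor representations and the centre of $\sigma(L)''$ is the diagonal algebra $L^\infty(Y,\mu)$. For $g\in L^1(L)$ one has $\sigma(g)=\int_Y^\oplus\pi_y(g)\,d\mu(y)$ \cite[\S\S8.4, 18.7]{Dix77}. In particular, $y\mapsto\norm{\pi_y(g)}$ is measurable and, for measurable $E\subseteq Y$,
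\[ \norm{\sigma(g)1_E}=\esssup_{y\in E}\norm{\pi_y(g)}. \]
\end{enumerate}

\subsection{Induced representations}

Let $(\pi,\HH_\pi)$ be a representation of $N$. With the $t^n$ as coset representatives, $\ind_N^G\pi$ acts on $\ell^2(\ZZ,\HH_\pi)$ by
\begin{equation}\label{eq:ind}
(x\xi)(n)=\pi(\alpha^{-n}(x))\xi(n)\quad(x\in N),\qquad (t\xi)(n)=\xi(n-1).
\end{equation}
Thus induction commutes with direct sums, and $(\ind_N^G\pi)|_N=\bigoplus_{n\in\ZZ}\pi\circ\alpha^{-n}$.

\begin{lem}\label{lem:ind}
Let $\pi,\pi'\in\widehat N$. The following hold:
\begin{enumerate}[(i)]
\item $\ind_N^G\pi\simeq\ind_N^G\pi'$ if and only if $\pi$ and $\pi'$ lie in the same orbit;
\item if the $\pi\circ\alpha^n$, $n\in\ZZ$, are pairwise inequivalent, then $\ind_N^G\pi$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Translating the index $n$ in \eqref{eq:ind} gives $\ind_N^G\pi\simeq\ind_N^G(\pi\circ\alpha^k)$. Conversely, if $\ind_N^G\pi\simeq\ind_N^G\pi'$, then $\pi'$ is contained in $\bigoplus_n\pi\circ\alpha^{-n}$, so it is equivalent to one of the summands by Schur's lemma.

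(ii) By Schur's lemma, an operator commuting with the action of $N$ is multiplication by a sequence of scalars. If it also commutes with $t$, that sequence is constant.
\end{proof}

\section{Semi-direct products of contraction groups with \texorpdfstring{$\ZZ$}{Z}}

In this section we establish two lemmas and then deduce Theorem \ref{thm:main}.

\subsection{The averaging operator}

As $N$ is $\sigma$-compact, we may fix $f\in L^1(N)$ with $f>0$ everywhere and $\int_Nf(x)\,dx=1$. For any representation $\pi$ of $N$, put
\[ \pi(f):=\int_Nf(x)\pi(x)\,dx,\qquad r(\pi):=\norm{\pi(f)}\le1. \]
The number $r(\pi)$ is unchanged when $\pi$ is replaced by an equivalent representation or by a multiple.

\begin{lem}\label{lem:norm}
Let $\pi$ be a representation of $N$. The following hold:
\begin{enumerate}[(i)]
\item $r(\pi\circ\alpha^n)\to1$ as $n\to+\infty$;
\item if $\pi(f)$ is compact and $\pi$ fixes no non-zero vector, then $r(\pi)<1$.
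\end{enumerate}
\end{lem}

\begin{proof}
(i) For a unit vector $\xi$, dominated convergence gives
\[ 1\ge r(\pi\circ\alpha^n)\ge\Big|\int_Nf(x)\langle\pi(\alpha^n(x))\xi,\xi\rangle\,dx\Big|\longrightarrow1. \]

(ii) Suppose that $r(\pi)=1$. A compact operator attains its norm, so there are unit vectors $\xi,\eta$ with $\pi(f)\xi=\eta$. Then
\[ \int_Nf(x)\norm{\pi(x)\xi-\eta}^2\,dx=2-2\operatorname{Re}\langle\pi(f)\xi,\eta\rangle=0. \]
Since $f>0$ and $\pi$ is continuous, $\pi(x)\xi=\eta$ for all $x\in N$. Taking $x=e$ gives $\eta=\xi$, so $\xi$ is fixed, a contradiction.
\end{proof}

\begin{cor}\label{cor:free}
If $\pi(f)$ is compact and $\pi$ fixes no non-zero vector, then the representations $\pi\circ\alpha^n$, $n\in\ZZ$, are pairwise inequivalent.
\end{cor}

\begin{proof}
Otherwise $\pi\simeq\pi\circ\alpha^k$ for some $k>0$. Then $r(\pi)=r(\pi\circ\alpha^{jk})\to1$ as $j\to+\infty$, although $r(\pi)<1$.
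\end{proof}

\subsection{Factor representations of the semi-direct product}

\begin{lem}\label{lem:factor}
Suppose that $N$ is CCR. Let $\rho$ be a factor representation of $G$ on a separable space $\HH$ such that $\rho|_N$ is non-trivial. Then $\rho$ is a multiple of $\ind_N^G\pi$ for some non-trivial $\pi\in\widehat N$.
\end{lem}

\begin{proof}
Let $\rho|_N=\int_Y^\oplus\pi_y\,d\mu(y)$ be the central decomposition, so that $Z:=L^\infty(Y,\mu)$ is the centre of $\rho(N)''$. Let $\theta$ denote conjugation by $U:=\rho(t)$. Since $\theta(\rho(x))=\rho(\alpha(x))$ for $x\in N$, the map $\theta$ is an automorphism of $\rho(N)''$ and of $Z$, and the operators $T_n:=(\rho|_N\circ\alpha^n)(f)$ satisfy $\theta(T_n)=T_{n+1}$.

By (F2), each $\pi_y$ is a multiple of an irreducible representation. As $N$ is CCR, Lemma \ref{lem:norm}(ii) gives $r(\pi_y)<1$ unless $\pi_y$ is trivial. Since $\rho|_N$ is non-trivial, the set $\{y:r(\pi_y)<1\}$ is not null. We may therefore choose $c\in(0,1)$ such that, with
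\[ E_n:=\{y\in Y:r(\pi_y\circ\alpha^n)\le c\}\qquad(n\in\ZZ), \]
the set $E_0$ is not null. By the norm formula in (F4), $q_n:=1_{E_n}$ is the largest projection $q\in Z$ with $\norm{T_nq}\le c$. Hence $\theta(q_n)=q_{n+1}$, and so the projections
\[ p_n:=q_n\wedge\bigwedge_{m>n}(1-q_m)\in Z \]
satisfy $\theta(p_n)=p_{n+1}$. Now $p_n$ is the indicator function of the set of those $y$ for which $n$ is the largest integer with $y\in E_n$. These sets are pairwise disjoint, and they cover $E_0$ by Lemma \ref{lem:norm}(i). Thus the $p_n=\theta^n(p_0)$ are pairwise orthogonal and not all zero, whence $p_0\ne0$.

Let $z\in Z$ be any projection with $0\ne z\le p_0$. Then $\theta^n(z)\le p_n$, so $\sum_{n\in\ZZ}\theta^n(z)$ is a non-zero projection in $Z\subseteq\rho(G)''$. It commutes with $\rho(N)$ and with $U$, so it equals $1$, because $\rho$ is a factor representation. Multiplying by $p_0$ gives $z=p_0$. We conclude that $p_0$ is a minimal projection of $Z$ and that $\sum_np_n=1$.

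Let $\sigma$ be the subrepresentation of $\rho|_N$ on $\HH_0:=p_0\HH$. The centre of $\sigma(N)''$ is $Zp_0=\mathbb{C}p_0$, so $\sigma$ is a multiple of some $\pi\in\widehat N$ by (F2). Since $U^n\HH_0=p_n\HH$, the map
\[ \ell^2(\ZZ,\HH_0)\to\HH,\qquad\xi\mapsto\sum_{n\in\ZZ}U^n\xi(n) \]
is unitary. By \eqref{eq:ind} and the identity $\rho(x)U^n=U^n\rho(\alpha^{-n}(x))$, it intertwines $\ind_N^G\sigma$ with $\rho$. So $\rho$ is a multiple of $\ind_N^G\pi$, and $\pi$ is non-trivial because $\rho|_N$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F1), $G$ has an irreducible representation $\rho$ that is non-trivial on $N$. As $N$ is normal, the $N$-fixed vectors form a proper closed $G$-invariant subspace, which must be zero. The unitary $\rho(t)$ gives $\rho|_N\simeq\rho|_N\circ\alpha$, so $\rho(f)$ is not compact by Corollary \ref{cor:free}. Since $f\in L^1(G)$, the group $G$ is not CCR.

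Now let $N$ be CCR. By Corollary \ref{cor:free} and Lemma \ref{lem:ind}, the representations $\ind_N^G\pi$, $\pi\in X$, are irreducible and pairwise inequivalent. They are non-trivial on $N$, so none of them is a character of $G/N=\ZZ$.

Let $\rho$ be a factor representation of $G$ on a separable space. If $\rho|_N$ is trivial, then $\rho(G)''$ is an abelian factor, so $\rho$ is a multiple of a character of $\ZZ$. Otherwise $\rho$ is a multiple of $\ind_N^G\pi$ for some $\pi\in X$, by Lemmas \ref{lem:factor} and \ref{lem:ind}(i). In both cases $\rho$ is a multiple of an irreducible representation, so (F3) gives (i). Taking $\rho$ irreducible gives (ii).
\end{proof}

\begin{rem}\label{rem:closure}
The proof above requires no knowledge of orbit closures in $\widehat N$. The original argument passes through the assertion that the closure of an orbit is obtained by adjoining the trivial representation \cite[Lemma 4.1]{Car24}, and this does not hold in general. Let $N$ be the real Heisenberg group with its Schr\"odinger representation on $L^2(\mathbb{R})$, and take
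\[ (\pi(u,v,w)\xi)(s)=e^{i(w+vs)}\xi(s+u),\qquad\alpha(u,v,w)=(u/2,v/2,w/4). \]
For a unit vector $\xi$, put $\xi_n(s):=\xi(s-2^n)$. Then
\[ \langle\pi(\alpha^n(u,v,w))\xi_n,\xi_n\rangle=e^{iv}\langle\pi(\alpha^n(u,v,w))\xi,\xi\rangle\longrightarrow e^{iv} \]
uniformly on compact sets. So the non-trivial character $(u,v,w)\mapsto e^{iv}$ lies in the closure of the orbit of $\pi$. As we have seen, Theorem \ref{thm:main} itself is unaffected.
\end{rem}

\end{document}
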